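\documentclass[aps,prl,reprint,nofootinbib]{revtex4-1}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,bm}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Closing the CONUS+ Band for Non-standard Neutrino Interactions
with the Weak Magnetism of Carbon}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Coherent Elastic Neutrino-Nucleus Scattering (CE$\nu$NS) fixes one combination of the vector non-standard couplings $\eps_{ee}^{uV}$ and $\eps_{ee}^{dV}$ and leaves their difference $v$ almost free. This study shows that $v$ is measured by the neutral-current excitation of the 15.11 MeV level of $^{12}$C observed by KARMEN. The dependence arises from weak magnetism and is calculated from the radiative width of the level and the $\beta$ decays of its isospin partners. The carbon data determine $v$ with an uncertainty of 1.0, compared with 2.5 from the rates of CONUS+ Run 2 and COHERENT. A $\chi^2$ analysis that also includes the solar survival probability gives $-0.44<\eps_{ee}^{uV}<0.49$ and $-0.44<\eps_{ee}^{dV}<0.42$ at 90\% C.L. on the band that contains the Standard Model, with both couplings free. Only momentum transfers up to about 100 MeV enter, so the bounds also apply to mediators too light to be constrained by deep inelastic scattering.
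\end{abstract}

\maketitle

\subsection{Introduction}

Coherent Elastic Neutrino-Nucleus Scattering (CE$\nu$NS) of reactor antineutrinos is now a quantitative test of the Standard Model (SM). The first CONUS+ result~\cite{run1} was used in Ref.~\cite{source} to extract the weak mixing angle and to limit the neutrino magnetic moment and the non-standard interaction (NSI) couplings $\eps_{ee}^{uV}$ and $\eps_{ee}^{dV}$. A second run has since raised the significance to $10.2\sigma$~\cite{run2}, and all three results have been updated~\cite{cov,demirci,angle}. The process has also been measured by COHERENT on CsI, argon and germanium~\cite{csi,ar,atzori}, and solar $^8$B signals have been reported in xenon~\cite{xe}.

These measurements have narrowed the allowed NSI regions, but the regions are still diagonal bands, even in global CE$\nu$NS fits~\cite{atzori,eft}. A nucleus probes one combination of the two couplings, set by its neutron-to-proton ratio. Combining targets can break this degeneracy~\cite{barranco}, but the ratios of the measured targets all lie between 1.22 and 1.43, and the bounds on the individual couplings are weak~\cite{giunti}.

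Two other sources of information are known. Matter effects in oscillations probe media with other compositions~\cite{esteban,dutta,coloma}, although the solar $^8$B data constrain mainly one end of the band. Scattering at accelerator energies is also sensitive to other combinations of the quark couplings~\cite{charm,davidson,gehrlein}. The relevant $\nu_e$ measurement, by CHARM, loses its sensitivity when the mediator is lighter than a few GeV~\cite{curtailing}.

This work adds the reaction $^{12}{\rm C}(\nu,\nu')^{12}{\rm C}^*(15.11~{\rm MeV})$, which is purely isovector. Its theory, and its use for isolating neutral-current couplings, go back to Refs.~\cite{donnelly,bernabeu,fukugita,engel}, and KARMEN used it to determine the isovector axial coupling~\cite{karmenmu}. The new observation is that the existing carbon data constrain the direction along the CE$\nu$NS band more precisely than the CE$\nu$NS data themselves. The weak mixing angle and the magnetic moment are not improved here.

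\subsection{Experiments and Analysis Description}

The interaction of electron neutrinos with quarks is written as
\begin{equation}
\mathcal L=-\sqrt2G_F\,\bar\nu_e\gamma^\mu P_L\nu_e
\sum_{q=u,d}\bar q\gamma_\mu\left(g_V^q+\eps_{ee}^{qV}-g_A^q\gamma_5\right)q .
\label{eq:L}
\end{equation}
The parameter plane is that of Ref.~\cite{source}. The two couplings in Eq.~\eqref{eq:L} are free, and all other NSI, including axial ones, are set to zero. The contact form is accurate to a few percent for mediators above 300 MeV.

The nucleon couplings are $\eps^p=2\eps_{ee}^{uV}+\eps_{ee}^{dV}$ and $\eps^n=\eps_{ee}^{uV}+2\eps_{ee}^{dV}$. Natural germanium has $N/Z=Y_0=1.272$, so the coordinates across and along the CONUS+ band are
\begin{equation}
x=\eps^p+Y_0\,\eps^n,\qquad v=\eps^p-\eps^n=\eps_{ee}^{uV}-\eps_{ee}^{dV}.
\end{equation}
The inverse relations are
\begin{equation}
\eps_{ee}^{uV}=0.147x+0.520v,\qquad \eps_{ee}^{dV}=0.147x-0.480v .
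\label{eq:inverse}
\end{equation}
A nucleus or a medium with neutron-to-proton ratio $Y$ is sensitive to
\begin{equation}
\eps^p+Y\eps^n=\frac{(1+Y)\,x+(Y_0-Y)\,v}{1+Y_0}.
\label{eq:lever}
\end{equation}
The range considered is $|v|\le10$, which covers quark couplings up to about 5 in magnitude.

Three observables are used. The first is the difference $\Delta$ between the CsI and germanium CE$\nu$NS rates, each normalized to the SM. The second is the ratio $r$ of neutral to charged currents on carbon, also normalized to the SM. The third is the solar survival probability $P$. They are combined in
\begin{equation}
\chi^2(v)=\sum_{O=\Delta,r,P}\left(\frac{O_{\rm th}(v)-O_{\rm meas}}{\sigma_O}\right)^2 .
\label{eq:chi}
\end{equation}
The coordinate $x$ is fixed by CONUS+. Its uncertainty and the other systematic uncertainties are propagated linearly into $\sigma_O$. Errors are treated as Gaussian, and 90\% C.L. intervals are defined by $\chi^2-\chi^2_{\min}<2.71$. The following sections give each term in closed form, so no simulation is involved.

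\subsection{The Weak Charges of Germanium and CsI}

The CE$\nu$NS rate is proportional to the square of
\begin{equation}
Q_w=Z(g_p^V+\eps^p)F_Z+N(g_n^V+\eps^n)F_N ,
\end{equation}
where $g_p^V=0.0379$ and $g_n^V=-0.5117$ include radiative corrections~\cite{atzori}. For germanium, $Q_w/Q_w^{\rm SM}=A=1-x/0.613$. The spread of its isotopes changes the rate by about 1\% or less for $|v|\le1.5$ and is neglected.

The spectral fit of CONUS+ Run 2 in Ref.~\cite{cov} gives $\sin^2\theta_W=0.224^{+0.023}_{-0.022}$. In that fit the angle enters only through a shift of $g_p^V$ by $-2.001(\sin^2\theta_W-0.23873)$. It is therefore a measurement of $x$,
\begin{equation}
x=0.029\pm0.045,\qquad A^2=0.906\pm0.140 .
\label{eq:x}
\end{equation}
The solution with $A<0$ gives a second band at $x=1.20$, which is discussed below.

At a stopped-pion source, $\nu_e$ produce a fraction $f\simeq0.33$ of the CE$\nu$NS events. This fraction depends little on the threshold: the decay-at-rest spectra give 0.32 without a cut and 0.33 for momentum transfers $q>47$ MeV. Equation~\eqref{eq:x} and the 10\% flux uncertainty then predict a COHERENT germanium rate of $1+f(A^2-1)=0.969\pm0.107$ relative to the SM. COHERENT observed $124^{+14}_{-12}$ events for 129 expected~\cite{atzori}, or $0.961\pm0.104$ without the flux uncertainty. The weighted mean of the two values is $0.965\pm0.074$.

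On CsI, COHERENT observed $306\pm20$ events and expected $341\pm11\pm42$~\cite{csi}. The flux uncertainty is taken to be common to both detectors. Removing it in quadrature gives a relative rate of $0.897\pm0.092$, so that
\begin{equation}
\Delta_{\rm meas}=-0.068\pm0.118 .
\label{eq:Dmeas}
\end{equation}

CsI has $N/Z=1.407$. A neutron skin $\delta R=0.15$ fm on a radius $R=4.8$ fm gives $F_N/F_Z\simeq1-q^2R\,\delta R/3=0.985$ at $q=50$ MeV, and the effective ratio is $Y=1.385$. By Eq.~\eqref{eq:lever}, the relative weak charge of CsI is $A+0.0741v+0.07x$, where the last term is negligible. The prediction is
\begin{equation}
\Delta_{\rm th}=f\left[(A+0.0741v)^2-A^2\right]=0.0465\,v+0.0018\,v^2 .
\label{eq:Dth}
\end{equation}

Near the SM, Eqs.~\eqref{eq:Dmeas} and \eqref{eq:Dth} give an uncertainty $\sigma_v=0.118/0.0465=2.5$. The corresponding slopes are $-0.025$ for COHERENT argon and $0.065$ for solar neutrinos on xenon. These data are not included. With rate uncertainties of 37\% and 25\%, respectively, they would lower $\sigma_v$ only to about 2.1.

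\subsection{The Weak Magnetism of Carbon}

The level of $^{12}$C at $\omega=15.11$ MeV has $J^P=1^+$ and isospin one. Its excitation from the ground state involves only the isovector couplings $g_A^u-g_A^d=1$ and
\begin{equation}
g=g_p^V-g_n^V+v=0.55+v .
\end{equation}
The coordinate $x$ does not appear.

The axial current has a Gamow-Teller matrix element $a_0$. The vector current has a single multipole, M1, whose matrix element $m_0$ in nuclear magnetons is the same as in the radiative decay~\cite{gellmann}. Both are fixed by data through
\begin{equation}
ft=\frac{6144~{\rm s}}{2a_0^2},\qquad
\Gamma_{\gamma0}=\frac{\alpha_{\rm EM}\,m_0^2\,\omega^3}{3m_p^2}.
\end{equation}
The values $ft=1.17\times10^4$ s for $^{12}$B and $1.32\times10^4$ s for $^{12}$N give $a_0=0.498$ on average, and $\Gamma_{\gamma0}=38.5\pm0.8$ eV gives $m_0=2.01$~\cite{a12}. The ratio adopted is $\kappa=m_0/a_0=4.0\pm0.2$, where the error covers the difference between the mirror decays. Its sign is that of the free-nucleon value, $+3.7$.

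Let the neutrino have initial and final energies $E$ and $E'=E-\omega$, and directions $\bm n$ and $\bm n'$. Define $\bm q=E\bm n-E'\bm n'$, $y=1-\bm n\cdot\bm n'$ and $\lambda=g\kappa/2m_p$. For a final polarization $\bm\xi$, the nuclear current is $a_0F\,(\bm\xi^*+i\lambda\,\bm q\times\bm\xi^*)$. The same form factor $F$ is used for both terms, as in Ref.~\cite{fukugita}. After summing over $\bm\xi$, the nuclear and lepton tensors are proportional to
\begin{align}
H_{ij}&=\delta_{ij}-2i\lambda\,\epsilon_{ijk}q_k+\lambda^2(q^2\delta_{ij}-q_iq_j),\\
L_{ij}&=n_in'_j+n_jn'_i+y\,\delta_{ij}\pm i\epsilon_{ijk}(n-n')_k ,
\end{align}
with the upper sign for neutrinos. The contraction uses the identities
\begin{align}
\bm q\cdot(\bm n-\bm n')&=(E+E')\,y,\nonumber\\
q^2-(\bm q\cdot\bm n)(\bm q\cdot\bm n')&=y\,(E^2+E'^2+EE'y),\nonumber
\end{align}
and gives the cross section
\begin{multline}
\frac{d\sigma}{dy}=\frac{G_F^2a_0^2}{2\pi}E'^2F^2\Big[2+y\pm4\lambda(E+E')\,y\\
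+2\lambda^2y\,(E^2+E'^2+EE'y)\Big],
\label{eq:dsig}
\end{multline}
for $0\le y\le2$. Nuclear recoil and the axial charge operator are omitted. Both are corrections of 1--2\%, and the second does not interfere with the transverse M1 current. For $g>0$ the interference is constructive for neutrinos, as in charged-current scattering.

The form factor is approximated by $F^2=e^{-\beta y}$, with $\beta=2EE'/\Lambda^2$. The value $\Lambda=120$ MeV reproduces the low-momentum slope of the M1 form factor~\cite{fukugita,engel}. The neutrinos from $\mu^+$ decay at rest have spectra $12z^2(1-z)$ for $\nu_e$ and $2z^2(3-2z)$ for $\bar\nu_\mu$, where $z=E/52.83$ MeV. Integrating Eq.~\eqref{eq:dsig} over angle and spectrum gives
\begin{equation}
\bar\sigma=\frac{3G_F^2a_0^2}{\pi}\,W\left[F_0+F_1\left(\pm b_1g+b_2g^2\right)\right],
\label{eq:avg}
\end{equation}
with
\begin{equation}
b_1=\frac{2\kappa}{3m_p}\langle E+E'\rangle,\quad
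b_2=\frac{\kappa^2}{6m_p^2}\left(\omega^2+\frac{10}{3}\langle EE'\rangle\right).
\end{equation}
Here $W$ is the integral of $E'^2$ times the spectrum over $E>\omega$, and the brackets denote averages with this weight. All of these are polynomial integrals, listed in Table~\ref{tab:moments}. The factors $F_0=e^{-10\langle\beta\rangle/9}$ and $F_1=e^{-4\langle\beta\rangle/3}$ are $F^2$ evaluated at the mean $y$ of the first and second terms of Eq.~\eqref{eq:dsig}. This approximation is accurate to about 1\% for those terms and to about 3\% for the small $g^2$ term.

\begin{table}[t]
\caption{Coefficients of Eq.~\eqref{eq:avg}. Energies are in MeV.}
\label{tab:moments}
\begin{ruledtabular}
\begin{tabular}{cccccccc}
 & $W$ & $\langle E+E'\rangle$ & $\langle EE'\rangle$ & $b_1$ & $b_2$ & $F_0$ & $F_1$\\
\hline
$\nu_e$ & 385 & 66.0 & 1078 & 0.188 & 0.0116 & 0.847 & 0.819\\
$\bar\nu_\mu$ & 598 & 74.0 & 1353 & 0.210 & 0.0144 & 0.812 & 0.778
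\end{tabular}
\end{ruledtabular}
\end{table}

In the SM, the product of $W$ and the bracket in Eq.~\eqref{eq:avg} is 360 MeV$^2$ for $\nu_e$ and 434 MeV$^2$ for $\bar\nu_\mu$. The prefactor is $1.254\times10^{-44}$ cm$^2$/MeV$^2$, so the summed cross section is $10.0\times10^{-42}$ cm$^2$. As a check, the calculations compiled by KARMEN~\cite{karmen98} give
\begin{equation}
\sigma_{\rm CC}=9.2\times10^{-42}~{\rm cm}^2,\qquad
\frac{\sigma_{\rm CC}}{\sigma_{\rm NC}}=0.91\pm0.035 ,
\label{eq:Rth}
\end{equation}
where CC denotes $^{12}{\rm C}(\nu_e,e^-)^{12}{\rm N}_{\rm g.s.}$. They imply $\sigma_{\rm NC}=10.1\times10^{-42}$ cm$^2$, in agreement with Eq.~\eqref{eq:avg}. The fit takes the SM ratio and its uncertainty from Eq.~\eqref{eq:Rth}, and uses Eq.~\eqref{eq:avg} only for the relative change.

The NSI alter $g$ for $\nu_e$, and leave the $\bar\nu_\mu$ and charged-current cross sections unchanged. The ratio $\sigma_{\rm NC}/\sigma_{\rm CC}$ is therefore multiplied by
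\begin{align}
r_{\rm th}&=1+\frac{385\times0.819}{794}\left[(b_1+1.1\,b_2)\,v+b_2v^2\right]\nonumber\\
&=1+0.080\,v+0.0046\,v^2 .
\label{eq:rth}
\end{align}
The form factor nearly cancels, since setting $F=1$ changes the slope only to 0.081. An uncertainty of 7\%, mostly from $\kappa$, is assigned to the slope. Although weak magnetism is a recoil-order effect, this slope is larger than the CE$\nu$NS slope in Eq.~\eqref{eq:Dth}.

The final KARMEN cross sections, in units of $10^{-42}$ cm$^2$, are~\cite{final}
\begin{equation}
\sigma_{\rm NC}=10.2\pm0.4\pm0.8,\qquad \sigma_{\rm CC}=9.6\pm0.3\pm0.7 .
\label{eq:karmen}
\end{equation}
Both systematic errors contain the 6.7\% uncertainty of the same flux~\cite{burman}, which cancels in the ratio. Adding the four relative errors in quadrature and subtracting the flux term twice leaves 7.1\%. With the 3.8\% of Eq.~\eqref{eq:Rth}, this gives
\begin{equation}
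r_{\rm meas}=0.91\times\frac{10.2}{9.6}=0.967\pm0.078 .
\label{eq:rmeas}
\end{equation}
The carbon data alone thus yield $v=-0.4\pm1.0$, or $-2.3<v<1.1$ at 90\% C.L., for any value of $x$.

\subsection{The Solar Matter Potential}

The NSI multiply the matter potential of $\nu_e$ by $h=1+\eps^p+Y\eps^n$~\cite{esteban}. The $^8$B neutrinos are produced where the hydrogen mass fraction is $X\simeq0.41$~\cite{ssm}, so that $Y=(1-X)/(1+X)\simeq0.42$. Equations~\eqref{eq:lever} and \eqref{eq:x} then give $h=1.02+0.375v$. The adiabatic daytime survival probability is
\begin{equation}
P_{\rm th}=s_{13}^4+\frac{c_{13}^4}{2}\left[1-\frac{C\,(Bh-C)}{\sqrt{(Bh-C)^2+1-C^2}}\right],
\label{eq:P}
\end{equation}
where $C=\cos2\theta_{12}$ and $B=2E\bar Vc_{13}^2/\Delta m^2_{21}$.

The mean SM potential at production is $\bar V=6.81\times10^{-12}$ eV~\cite{holanda}. The oscillation parameters are taken from reactor data, in which matter effects are small: $\sin^2\theta_{12}=0.3034\pm0.0067$ from JUNO data alone~\cite{nufit}, $\Delta m^2_{21}=7.5\times10^{-5}$ eV$^2$~\cite{juno}, and $s_{13}^2=0.022$. At $E=10$ MeV, they give $B=1.776$ and $C=0.3932$.

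SNO measured $0.317\pm0.016\pm0.009$ at this energy~\cite{sno}. Adding 0.004 for $\theta_{12}$ and 0.005 for $x$ and $B$ in quadrature, and rounding upward, gives
\begin{equation}
P_{\rm meas}=0.317\pm0.020 .
\end{equation}
Weak magnetism also changes the neutral-current rate of SNO. Equation~\eqref{eq:dsig}, with $\kappa=3.7$, $E+E'\simeq15$ MeV and a $\nu_e$ fraction of one third, puts this change at about 1.3\% per unit of $v$. It is omitted, which slightly weakens both limits below.

The probability in Eq.~\eqref{eq:P} rises quickly for $v<0$ but saturates for $v>0$. The solar measurement thus constrains the negative end of the band, and the carbon measurement is needed at the positive end.

\subsection{Non-standard Interactions}

\begin{table}[t]
\caption{Contributions to Eq.~\eqref{eq:chi}.}
\label{tab:chi}
\begin{ruledtabular}
\begin{tabular}{rcccc}
$v$ & CE$\nu$NS & Carbon & Solar & Total\\
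\hline
$-1.10$ & 0.03 & 0.40 & 6.08 & 6.51\\
$-0.90$ & 0.05 & 0.20 & 3.36 & 3.61\\
$-0.80$ & 0.07 & 0.13 & 2.45 & 2.65\\
$-0.15$ & 0.27 & 0.07 & 0.14 & 0.48\\
$0.00$ & 0.33 & 0.18 & 0.04 & 0.55\\
$0.50$ & 0.60 & 0.90 & 0.06 & 1.56\\
$0.90$ & 0.89 & 1.94 & 0.22 & 3.05\\
$1.00$ & 0.97 & 2.27 & 0.27 & 3.51\\
$1.50$ & 1.44 & 4.39 & 0.49 & 6.32\\
$2.20$ & 2.30 & 8.79 & 0.76 & 11.85
\end{tabular}
\end{ruledtabular}
\end{table}

The three terms of the $\chi^2$ function are listed in Table~\ref{tab:chi}. The minimum is $\chi^2_{\min}=0.48$ at $v\simeq-0.15$, in agreement with the SM. At 90\% C.L.,
\begin{equation}
-0.86<\eps_{ee}^{uV}-\eps_{ee}^{dV}<0.93 .
\label{eq:vres}
\end{equation}
The uncertainty of $x$ contributes only 0.007 to each coupling in Eq.~\eqref{eq:inverse}. The bound on each coupling, with the other one free, is therefore
\begin{equation}
-0.44<\eps_{ee}^{uV}<0.49,\qquad -0.44<\eps_{ee}^{dV}<0.42 .
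\label{eq:res}
\end{equation}
At 95\% C.L. for two parameters, the allowed region is a closed strip of half-width 0.11 in $x$. Its ends are at $(\eps_{ee}^{uV},\eps_{ee}^{dV})=(-0.57,\,0.53)$ and $(0.79,\,-0.73)$.

\begin{table}[t]
\caption{Intervals for $v$ at 90\% C.L. The first two rows represent the established approaches, evaluated with the inputs of this work. The last two rows change the treatment of the KARMEN data in the full fit.}
\label{tab:res}
\begin{ruledtabular}
\begin{tabular}{lc}
Data & Interval\\
\hline
CE$\nu$NS & $[-8,\ 2.5]$\\
CE$\nu$NS + solar & $[-0.87,\ 2.2]$\\
CE$\nu$NS + carbon & $[-2.4,\ 0.91]$\\
CE$\nu$NS + solar + carbon & $[-0.86,\ 0.93]$\\
\hline
No flux cancellation in $r$ & $[-0.9,\ 1.3]$\\
1990--1995 KARMEN data only & $[-0.7,\ 1.8]$
\end{tabular}
\end{ruledtabular}
\end{table}

Table~\ref{tab:res} shows where the improvement comes from. The interval is about six times shorter than that allowed by the germanium and CsI rates. When the solar measurement is already included, the carbon data lower the upper limit from 2.2 to 0.93. The published CE$\nu$NS fits~\cite{atzori,eft} present their results as bands, so the first row is a reconstruction from total rates, without the COHERENT timing and spectral information. Likewise, the second row is not a full oscillation fit. The global fits of Refs.~\cite{esteban,coloma} vary more flavor couplings and are not directly comparable.

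Changing the slope in Eq.~\eqref{eq:rth} by 7\%, or the solar value of $Y$ by 0.05, moves the limits in Eq.~\eqref{eq:vres} by about 0.05. The upper limit depends more strongly on Eq.~\eqref{eq:rmeas}, whose error was constructed here from two separately quoted cross sections. The last two rows of Table~\ref{tab:res} quantify this dependence. One treats all errors in Eq.~\eqref{eq:karmen} as independent. The other uses the ratio $\sigma_{\rm CC}/\sigma_{\rm NC}=0.86\pm0.08$ published by the collaboration for the first part of its data~\cite{karmen98}.

The carbon measurement also restricts two discrete degeneracies. The LMA-Dark solution~\cite{dark} reverses the sign of $C$ in Eq.~\eqref{eq:P} and needs $h\lesssim-0.7$. This requires $v\lesssim-4.6$ on the first band and $v\lesssim-6.5$ on the second. The carbon term in $\chi^2$ exceeds 9 throughout $-10\le v\le-4.6$.

The second band itself is not excluded by Eq.~\eqref{eq:chi}. In the Earth, where $Y=1.051$, Eq.~\eqref{eq:lever} gives $\eps^\oplus_{ee}=0.90x+0.097v$. With $x=1.20$, the carbon limit $v>-2.3$ implies $\eps^\oplus_{ee}\gtrsim0.8$. This lies above the 90\% C.L. upper limit of 0.32 from IceCube DeepCore~\cite{icecube}. On the first band the same limit gives only $v<3$.

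For mediators heavier than a few GeV, the CHARM result $\sum_q[(g_L^q)^2+(g_R^q)^2]=0.406\pm0.140$ also applies~\cite{charm,davidson}. Along the band this sum is $0.33+0.26v+0.25v^2$, which gives $-1.8<v<0.7$. Its upper end is tighter than that of Eq.~\eqref{eq:vres}, and adding it to the fit gives $-0.8<v<0.6$. The main gain of the present analysis is therefore in the bounds that use low-energy data only.

\subsection{Conclusions}

The excitation of the 15.11 MeV level of $^{12}$C measures the isovector vector coupling of the electron neutrino, the combination to which CE$\nu$NS is least sensitive. Its dependence on this coupling is fixed by measured decay rates and is almost independent of the nuclear form factor. The KARMEN data determine $\eps_{ee}^{uV}-\eps_{ee}^{dV}$ two to two and a half times more precisely than the present CE$\nu$NS rates.

Together with CONUS+ Run 2, COHERENT, SNO and JUNO, they reduce the band containing the SM to a closed region in which both couplings are below 0.5 in magnitude at 90\% C.L. These appear to be the strongest simultaneous bounds on the two couplings from momentum transfers up to about 100 MeV. They assume that no other NSI are present. A new stopped-pion measurement of $r$ with a total uncertainty of 3\% would by itself determine the difference of the couplings to $\pm0.4$.

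\end{document}
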